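\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\def\Z{\mathbb{Z}}
\def\mc{\mathcal}
\def\cd{\mathsf{cd}}
\def\cdF{\mathsf{cd}_{\mc F}}
\def\EF{E_{\mc F}G}
\def\tH{\widetilde H}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\col}{col}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Classifying spaces of minimal dimension]{Classifying spaces of minimal dimension for relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez-Pedroza and Przytycki showed that a relatively hyperbolic group has a cocompact classifying space for the family of finite and parabolic subgroups. We study its least possible dimension. If the Bowditch boundary has dimension $m$, then the Bredon dimension lies between $m+1$ and $m+1+h$, where $h$ measures chains of finite subgroups. Unless it equals $2$, it is the dimension of a cocompact model. For torsion-free groups $h=0$, and we obtain a conjecture of Manning and Wang. We show that the term $h$ cannot be lowered, and that the exception in dimension $2$ is needed even without torsion.
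\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(G,\mc P)$ is a relatively hyperbolic pair in which $G$ is finitely generated and $\mc P$ is a finite, possibly empty, set of infinite subgroups. The family $\mc F$ consists of the subgroups that are finite or conjugate into a member of $\mc P$. To exclude a trivial case we assume $G\notin\mc F$. A $G$-CW-complex is a \emph{model for $\EF$} if its stabilisers are in $\mc F$ and each member of $\mc F$ has contractible (in particular nonempty) fixed-point set. The dimension of any model is at least the Bredon cohomological dimension $\cdF(G)$.

Mart\'inez-Pedroza and Przytycki \cite[Theorem 1.1]{MPP} proved that a relative Rips complex with large parameter is a cocompact model for $\EF$, and deduced that $\cdF(G)$ is finite. The dimension of their complex depends on a generating set and grows with the parameter. We ask how small a cocompact model can be.

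Two invariants enter the answer. The first is the covering dimension $m$ of the Bowditch boundary $\partial=\partial(G,\mc P)$, which is finite by \cite[Lemma 3.7]{Da} (see also \cite{Ba}). The second is the \emph{height} $h$. This is the largest length $p$ of a chain $K_0<K_1<\dots<K_p$ of distinct finite subgroups, each of which is an intersection of maximal members of $\mc F$. The height is finite (see Section~\ref{sec:Rips}), and it is $0$ if $G$ is torsion-free.

\begin{theorem}\label{thm:main}
We have
\[ m+1\ \leq\ \cdF(G)\ \leq\ m+1+h. \]
If $\cdF(G)\neq 2$, then $\EF$ has a cocompact model of dimension $\cdF(G)$. If $\cdF(G)=2$, it has one of dimension at most $3$.

In particular, if $G$ is torsion-free and $m\neq1$, then the least dimension of a model for $\EF$ is $m+1$, and a cocompact model attains it.
\end{theorem}

The inequalities were previously available in the following situations.
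\begin{itemize}
\item For torsion-free $G$ and $\mc P=\emptyset$ they are the formula of Bestvina and Mess \cite{BM}.
\item For virtually torsion-free $G$ and $\mc P=\emptyset$ they follow from \cite{BM} and \cite[Theorem 6.4]{Lu}, with $h$ replaced by the length of the longest chain of finite subgroups.
\item If $G$ and the members of $\mc P$ have finite Eilenberg--MacLane spaces and $\cd(G)<\cd(G,\mc P)$, then Manning and Wang \cite[Theorem 5.1]{MW} proved that $\cd(G,\mc P)=m+1$.
\end{itemize}
Theorem~\ref{thm:main} assumes nothing about the peripheral subgroups. The difficulty is that $\partial$ is in general not a $Z$-set in the natural compactification of a cocompact model, because of the parabolic points. Our method is to run the argument of Bestvina and Mess only at the other points of $\partial$, and then to show that a countable exceptional set cannot carry cohomology of top degree.

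One might hope for a model of dimension $m+1$ in all cases. This fails in both of the ways that Theorem~\ref{thm:main} leaves open.

\begin{theorem}\label{thm:sharp}\
\begin{enumerate}[(i)]
\item There is a pair $(G,\mc P)$ with $G$ torsion-free, $m=1$ and $\cdF(G)=2$, for which $\EF$ has no $2$-dimensional model, cocompact or not. Moreover, $G$ and the members of $\mc P$ have finite Eilenberg--MacLane spaces.
\item For every $n\geq1$ there is a virtually torsion-free hyperbolic group $G$ which, for $\mc P=\emptyset$, satisfies $h=n$, $m+1=3n$ and $\cdF(G)=4n$.
\end{enumerate}
\end{theorem}

Coxeter groups with Bredon dimension $2$ and no $2$-dimensional model were found by Brady, Leary and Nucinkis \cite{BLN}. We use their obstruction, with cusps taking over the role of torsion. The absolute Eilenberg--Ganea conjecture was recently disproved by a finitely generated group \cite{OA}. Part (i) does not use that result, and makes no claim about the geometric dimension of $G$ itself. The case $n=1$ of (ii) is due to Leary and Petrosyan \cite{LP}. Their examples for $n\geq2$ are direct products, which are not hyperbolic.

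\subsection*{Applications}

The proof also computes the cohomology of the pair $(G,\mc P)$ in the sense of Bieri and Eckmann \cite{BE}. For $\mc P=\emptyset$ this means the cohomology of $G$. We write $\tH^*$ for reduced \v{C}ech cohomology.

\begin{theorem}\label{thm:MW}
For every ring $A$ there are isomorphisms of $AG$-modules
\[ H^k(G,\mc P;AG)\cong \tH^{k-1}(\partial;A). \]
The largest $k$ with $H^k(G,\mc P;\Z G)\neq0$ is $m+1$. If $G$ is torsion-free, then $\cd(G,\mc P)=m+1$.
\end{theorem}

The isomorphism is due to Kapovich \cite{Ka} for geometrically finite Kleinian groups, and to Manning and Wang \cite[Theorem 1.1]{MW} for pairs of type $F_\infty$. The latter authors asked whether their hypothesis can be dropped \cite[Question 1.2]{MW}. They conjectured the last assertion for pairs of type $F$, see \cite[Section 5]{MW} and \cite[Conjecture 1.6]{Ma}. Theorem~\ref{thm:MW} settles the question and the conjecture. For the finiteness of $\cd(G,\mc P)$, see also Patil \cite{Pa}.

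Theorems~\ref{thm:sharp}(ii) and~\ref{thm:MW} give the following.

\begin{corollary}
Among virtually torsion-free hyperbolic groups, the least dimension of a classifying space for proper actions exceeds the virtual cohomological dimension by arbitrarily large amounts.
\end{corollary}

\noindent\textbf{Organisation.} In Section~\ref{sec:Rips} we construct a convenient model, state Theorems~\ref{thm:fix} and~\ref{thm:top} on the boundary, and deduce from them Theorems~\ref{thm:main} and~\ref{thm:MW}. The two boundary theorems are proved in Section~\ref{sec:boundary}. Section~\ref{sec:examples} contains the examples of Theorem~\ref{thm:sharp}.

\section{Rips complex}\label{sec:Rips}

Cohomology of spaces is \v{C}ech (equivalently, sheaf) cohomology, and $H^*_c$ denotes cohomology with compact supports. Coefficients are in $\Z$ unless indicated. We set $\tH^{-1}(\emptyset;A)=A$ and $\dim\emptyset=-1$.

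\subsection{Cusped graph}

Let $Y$ be the cusped graph of Groves and Manning \cite[Section 3]{GM}. We also write $Y$ for its vertex set. It is a connected locally finite graph with a proper $G$-action and Gromov boundary $\partial$. Fix a positive integer $\delta$ such that its geodesic triangles are $\delta$-thin, meaning that points with the same image in the comparison tripod are at distance at most $\delta$. The \emph{hull} of $U\subset Y$ is the set $\hull U$ of all vertices on all geodesics with both ends in $U$.

Let $W=\bigsqcup_{P\in\mc P}G/P$. The stabilisers of distinct elements of $W$ have finite intersection. The vertices of $Y$ whose depth exceeds a large constant form an equivariant family of \emph{horoballs} $B_w$, $w\in W$, with the following standard properties.
\begin{enumerate}[(B1)]
\item Distinct horoballs are at distance $>4\delta$, and only finitely many orbits of vertices lie outside the horoballs.
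\item $\hull B_w=B_w$ \cite[Lemma 3.26]{GM}.
\item Each $B_w$ accumulates at exactly one point of $\partial$. These points are distinct, and are called \emph{parabolic}.
\end{enumerate}

Let $R$ be the simplicial complex whose simplices are the subsets of $Y$ of diameter at most $4\delta$. It is locally finite, though its dimension may be infinite. Let $R(U)$ be the full subcomplex on $U\subset Y$, and let $R_w=R(B_w)$.

A finite graph is \emph{dismantlable} if its vertices can be listed so that each vertex $u$ but the last has a later neighbour that is equal or adjacent to every later neighbour of $u$. Every group of automorphisms of such a graph has contractible fixed-point set in the associated flag complex \cite[Theorem 6.5]{BaMi}, \cite[Theorem 1.2]{HOP}. The next lemma is a version of arguments in \cite{MS,HOP,MPP}.

\begin{lemma}\label{lem:hull}
If $H\leq G$ is finite and $U\subset Y$ is nonempty and $H$-invariant, then $R(\hull U)^H$ is contractible.
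\end{lemma}

\begin{proof}
Exhausting $U$ by finite invariant subsets, we may assume that $U$ is finite. Then $\hull U$ is finite, and it suffices to dismantle the $1$-skeleton of $R(\hull U)$. Fix $b\in U$ and list $\hull U$ by non-increasing distance from $b$. Consider a vertex $u\neq b$. If $d(u,b)\leq2\delta$, then $b$ is the required neighbour.

Otherwise let $p$ be the vertex at distance $2\delta$ from $u$ on a geodesic $[u,b]$. For some $a\in U$ there is a triangle $aub$ whose sides $[a,u]$ and $[a,b]$ lie in $\hull U$. Hence there is $z\in\hull U$ with $d(z,p)\leq\delta$. Since $d(z,b)<d(u,b)$ and $d(z,u)\leq3\delta$, the vertex $z$ is a later neighbour of $u$. Let $v$ be any later neighbour of $u$. Then $p$ is within $\delta$ of a vertex $p'$, which lies either on $[u,v]$ with $d(u,p')=2\delta$, or on $[b,v]$ with $d(b,p')=d(u,b)-2\delta$. In both cases $d(p',v)\leq2\delta$, and so $d(z,v)\leq4\delta$.
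\end{proof}

Let $X$ be obtained from the barycentric subdivision of $R$ by collapsing each $R_w$ to a vertex, denoted by $w$. The following gives another proof of the existence statement of \cite{MPP}.

\begin{corollary}\label{cor:model}
The complex $X$ is a cocompact model for $\EF$, and the points of $X\setminus W$ have finite stabilisers.
\end{corollary}

\begin{proof}
By (B1), the $R_w$ are disjoint and only finitely many orbits of simplices lie outside them. An infinite member of $\mc F$ fixes exactly one point of $X$. Let $H$ be finite. By Lemma~\ref{lem:hull} and (B2), the set $R^H$ is contractible, and each $R^H_w$ is empty or contractible. Thus $X^H$ is homotopy equivalent to $R^H$.
\end{proof}

In particular, the finite stabilisers in $X$ have bounded order, and each member of $\mc F$ lies in a maximal one. Suppose that a finite subgroup $K$ fixes no point of $X\setminus W$. Then $X^K$ is a single vertex $w$, and the infinite stabiliser of $w$ is the only maximal member of $\mc F$ containing $K$. Hence the subgroups in the definition of $h$ have bounded order, and $h$ is finite.

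\subsection{Fixed-point sets}

The next two theorems are proved in Section~\ref{sec:boundary}.

\begin{theorem}\label{thm:fix}
For every finite $H\leq G$ and every ring $A$ there are natural isomorphisms $H^k_c(X^H\setminus W;A)\cong\tH^{k-1}(\partial^H;A)$.
\end{theorem}

\begin{theorem}\label{thm:top}
We have $\tH^m(\partial)\neq0$.
\end{theorem}

We also need a standard piece of algebra.

\begin{lemma}\label{lem:free}
Let $D$ be a finite complex of finitely generated free modules over a ring $\Omega$. If $H^k(\Hom_\Omega(D,\Omega))=0$ for all $k>d$, then $H^k(\Hom_\Omega(D,M))=0$ for all $k>d$ and all modules $M$.
\end{lemma}

\begin{proof}
By descending induction, the complex $D^*=\Hom_\Omega(D,\Omega)$ is split exact in degrees above $d$. Moreover, $\Hom_\Omega(D,M)=D^*\otimes_\Omega M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MW}]
Suppose $\mc P\neq\emptyset$, and let $\Delta$ be the kernel of the augmentation $\Z W\to\Z$. By definition, $H^k(G,\mc P;M)=\mathrm{Ext}_G^{k-1}(\Delta,M)$. The only homology of the cellular chain complex $D=C_*(X,W)$ is $\Delta$, in degree $1$. If $\mc P=\emptyset$, then $D$ is instead a resolution of $\Z$.

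The terms of $D$ are finite sums of modules $\Z[G/K]$ with $K$ finite, and $H^j(K;AG)=0$ for $j>0$. So in both cases $H^*(G,\mc P;AG)$ is the cohomology of $\Hom_G(D,AG)$. This is the complex of finitely supported cochains on $(X,W)$, and it computes $H^*_c(X\setminus W;A)$. The first two assertions now follow from Theorems~\ref{thm:fix} and~\ref{thm:top}. If $G$ is torsion-free, then $D$ is free, so it computes $H^*(G,\mc P;M)$ for all $M$, and Lemma~\ref{lem:free} applies.
\end{proof}

\subsection{Bredon dimension}

A \emph{Bredon module} $M$ is a contravariant functor from the category of $G$-sets $G/K$, $K\in\mc F$, to abelian groups. The cohomology $H^*_{\mc F}(G;M)$ is computed by the cellular cochains of any model for $\EF$, with one factor $M(G/G_\sigma)$ for each orbit of cells $\sigma$. The top degree in which it can be nonzero is $\cdF(G)$. This is also the projective dimension of the constant module $\Z$.

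For a $G$-CW-complex $E$, let $E_H$ be the union of the open cells with stabiliser exactly $H$. For proper actions, part (i) below is due to Degrijse and Mart\'inez-P\'erez \cite{DMP}.

\begin{proposition}\label{prop:strata}
Let $E$ be a cocompact model for $\EF$ in which only vertices can have infinite stabilisers.
\begin{enumerate}[(i)]
\item For $d\geq0$, we have $\cdF(G)\leq d$ if and only if $H^k_c(E_H)=0$ for all $k>d$ and all finite $H$.
\item If $H$ is finite and $H^*_c(E_H)\neq0$, then $H$ is an intersection of maximal members of $\mc F$.
\end{enumerate}
\end{proposition}

\begin{proof}
For finite $H$ let $\Omega_H=\Z[N_G(H)/H]$. The cells of $E_H$ generate a finite complex $D_H$ of finitely generated free $\Omega_H$-modules. Its dual $\Hom_{\Omega_H}(D_H,\Omega_H)$ consists of the finitely supported cochains, so it computes $H^*_c(E_H)$.

Filter $E$ by the order of stabilisers. This gives a finite filtration of the Bredon cochain complex with coefficients in $M$. The quotient coming from infinite stabilisers is concentrated in degree $0$. The other quotients are finite sums of complexes $\Hom_{\Omega_H}(D_H,M(G/H))$. So Lemma~\ref{lem:free} gives the ``if'' part of (i).

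Next, let $M_H(G/K)$ be the free abelian group on the set of $G$-isomorphisms $G/K\to G/H$. Let isomorphisms act by precomposition, and all other maps by zero. This is a functor, since $H$ is finite. We have $H^*_{\mc F}(G;M_H)=H^*_c(E_H)$, which completes the proof of (i).

Finally, let $T$ be the disjoint union of the $G$-sets $G/K$ with $K$ maximal in $\mc F$. The infinite join $T*T*\cdots$ is a model for $\EF$ whose stabilisers are intersections of maximal members of $\mc F$. If $H$ is not such an intersection, then the cochains of this model with coefficients in $M_H$ vanish. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the following observation. Let $Z$ be a closed subset of $X\setminus W$ that is a union of sets $X_K$. If $H^k_c(Z)\neq0$, then $H^k_c(X_K)\neq0$ for one of these sets, as we see by filtering by the order of $K$.

\smallskip
\noindent\textbf{Step 1.} \emph{The inequalities.}
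\smallskip

By Theorems~\ref{thm:fix} and~\ref{thm:top}, we have $H^{m+1}_c(X\setminus W)\neq0$. So the observation and Proposition~\ref{prop:strata}(i) give $\cdF(G)\geq m+1$.

Now let $H$ be finite with $H^k_c(X_H)\neq0$. The set $X_H$ is open in $X^H\setminus W$, and its complement $Z$ is the union of the $X_K$ over all finite $K$ properly containing $H$. By Theorem~\ref{thm:fix} there is an exact sequence
\[ H^{k-1}_c(Z)\to H^k_c(X_H)\to\tH^{k-1}(\partial^H). \]
Hence either $\tH^{k-1}(\partial^H)\neq0$, or $H^{k-1}_c(X_K)\neq0$ for some such $K$. Repeating this, we obtain a chain $H=K_0<\dots<K_p$ with $H^{k-i}_c(X_{K_i})\neq0$ for each $i$ and $\tH^{k-p-1}(\partial^{K_p})\neq0$. By Proposition~\ref{prop:strata}(ii), we have $p\leq h$. Therefore
\[ k\leq\dim\partial^{K_p}+1+p\leq m+1+h, \]
and Proposition~\ref{prop:strata}(i) gives the upper bound.

\smallskip
\noindent\textbf{Step 2.} \emph{If $\cdF(G)=1$, then there is a cocompact model that is a tree.}
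\smallskip

By Step~1 we have $m=0$. By \cite[Section 10]{Bo}, the group $G$ splits relative to $\mc P$ as a finite graph of groups with finite edge groups, in which each vertex group is either finite or relatively hyperbolic with boundary a connected subset of $\partial$. Since $\partial$ is totally disconnected, the vertex groups are finite or parabolic. So the Bass--Serre tree is a cocompact model.

\smallskip
\noindent\textbf{Step 3.} \emph{There is a cocompact model of dimension at most $d=\max\{3,\cdF(G)\}$.}
\smallskip

This is the usual Eilenberg--Ganea construction (compare \cite{LM}), carried out with finitely many orbits of cells. The Bredon chain complex $C_*$ of $X$ is a finite resolution of the constant module by finitely generated free modules. Since $\cdF(G)\leq d$, the module $J=\ker(C_{d-1}\to C_{d-2})$ is projective. So the resolution $\cdots\to C_{d+1}\to C_d\to J$ splits, and $J\oplus F\cong F'$, where $F=C_{d+1}\oplus C_{d+3}\oplus\cdots$ and $F'=C_d\oplus C_{d+2}\oplus\cdots$.

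For each basis element of $F$, of type $G/H$, attach $G/H\times D^{d-1}$ to the $(d-1)$-skeleton of $X$ using a constant map to a vertex of $X^H$. The fixed-point sets of the members of $\mc F$ in the resulting complex are $(d-2)$-connected, and their homology in degree $d-1$ forms the module $F'$. Since $d\geq3$, the Hurewicz theorem represents each basis element of $F'$ by a sphere in the appropriate fixed-point set. Attach an orbit of $d$-cells along each of these finitely many spheres. All the fixed-point sets become simply connected and acyclic, hence contractible.
\end{proof}

\section{Boundary}\label{sec:boundary}

\subsection{Compactification}

Let $\bar R=R\cup\partial$ be the usual compactification \cite{BM}, in which a sequence of points of $R$ converges to $z\in\partial$ exactly when their nearest vertices do. It is compact and metrisable. Compactifications of relative Rips complexes are also studied in \cite{Da,Ba,MW}. We measure distances between simplices of $R$ using their vertex sets in $Y$.

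\begin{lemma}\label{lem:nbhd}
Let $U$ be a neighbourhood of $z\in\partial$ in $\bar R$, and let $r\geq0$. Every sufficiently small neighbourhood $V$ of $z$ satisfies the following.
\begin{enumerate}[(i)]
\item $R(\hull(V\cap Y))\subset U$.
\item $R(\hull(Y\setminus U))$ is disjoint from $V$.
\item If $z$ is not parabolic, then $U$ contains all the simplices within distance $r$ of a simplex meeting $V$, or of a complex $R_w$ meeting $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Bounded perturbations do not affect convergence to $z$. Let $p_i$ lie on a geodesic $[x_i,y_i]$. By hyperbolicity, if $x_i\to z$ and $y_i\to z$, then $p_i\to z$. Conversely, if $p_i\to z$, then a subsequence of $x_i$ or of $y_i$ converges to $z$. This gives (i) and (ii).

For (iii), it suffices to show that if $x_i,y_i\in B_{w_i}$ and $x_i\to z$, then $y_i\to z$. Since $z$ is not parabolic, each $w$ occurs only finitely many times among the $w_i$. A ball in $Y$ meets only finitely many horoballs, so by (B2) the geodesics $[x_i,y_i]$ eventually avoid any given ball. Hence $y_i\to z$.
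\end{proof}

\begin{lemma}\label{lem:open}
Let $C$ be $Y$ or a horoball, and let $H$ be a finite subgroup preserving $C$. Let $Z=R(C)^H$, and let $\bar Z$ be the fixed-point set of $H$ in the closure of $R(C)$. Then for each open $O\subset\bar Z$ the restriction $H^*(O;A)\to H^*(O\cap Z;A)$ is an isomorphism. In particular, $\tH^*(\bar Z;A)=0$.
\end{lemma}

\begin{proof}
Let $z\in\bar Z\setminus Z$, and let $U$ be a neighbourhood of $z$. Choose an $H$-invariant neighbourhood $V$ as in Lemma~\ref{lem:nbhd}(i). The set $V\cap C$ is nonempty, so $Z'=R(\hull(V\cap C))^H$ is contractible by Lemma~\ref{lem:hull}. Since $\hull C=C$, we have $Z'\subset U\cap Z$. On the other hand, $Z'$ contains $V'\cap Z$ for each small enough neighbourhood $V'$ of $z$.

It follows that the direct limit of $H^k(U\cap Z;A)$ over the neighbourhoods $U$ of $z$ is $A$ for $k=0$, and vanishes for $k>0$. So the direct image of the constant sheaf under the open embedding $Z\to\bar Z$ is constant, and the higher direct images vanish. The Leray spectral sequence gives the first assertion. The second follows by taking $O=\bar Z$, since $Z$ is contractible.
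\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
By Lemma~\ref{lem:open} and the exact sequence of the pair $(\bar Z,\bar Z\setminus Z)$, we have $H^k_c(Z;A)\cong\tH^{k-1}(\bar Z\setminus Z;A)$. Taking $C=Y$, and then $C=B_w$ with (B3), we obtain
\begin{equation}\label{eq:R}
H^k_c(R^H;A)\cong\tH^{k-1}(\partial^H;A),\qquad H^*_c(R_w^H;A)=0.
\end{equation}
The space $X^H\setminus W$ is the complement in $R^H$ of the closed set $\bigsqcup_w R_w^H$. Hence $H^*_c(X^H\setminus W;A)\cong H^*_c(R^H;A)$.
\end{proof}

\subsection{Primitives}

Cochains on $R$ are simplicial and finitely supported, and $d$ denotes their coboundary. The idea of controlling the supports of primitives goes back to \cite{BM}, see also \cite[Section 5]{MW}. We have no control inside the horoballs, and we will not need any.

\begin{lemma}\label{lem:primitive}
Suppose that $H^k_c(R)=0$ for all $k>m$. Then there is a constant $r$ with the following property. Each $(m+1)$-cocycle $\alpha$ is the coboundary of a cochain supported within distance $r$ of the union of $\operatorname{supp}\alpha$ and of those $R_w$ on which $\alpha$ is nonzero.
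\end{lemma}

\begin{proof}
Let $C^*$ be the complex of cochains vanishing on all the $R_w$. By \eqref{eq:R}, it has no cohomology in degrees above $m$. It has a basis given by the simplices outside the $R_w$. These fall into finitely many orbits, so $C^k=0$ for large $k$.

By descending induction on $k>m$, we construct homomorphisms $s\colon C^k\to C^{k-1}$ that satisfy $ds+sd=\mathrm{id}$ on $C^k$ and move supports a bounded distance. They need not be equivariant. Suppose that $s$ is defined on $C^{k+1}$, and let $e$ be a basis element of $C^k$. Then $e-sde$ is a cocycle supported within a distance $r'$ of $e$, where $r'$ does not depend on $e$. The cocycles in $C^k$ supported within $r'$ of $e$ form a finitely generated group. So all of them have primitives in $C^{k-1}$ supported within some distance $r''$ of $e$. Since there are finitely many orbits, $r''$ can be taken independent of $e$. Define $se$ to be such a primitive of $e-sde$.

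Now consider $\alpha$. By \eqref{eq:R}, each nonzero restriction $\alpha|_{R_w}$ is the coboundary of a cochain on $R_w$. Let $\beta$ be the sum of these finitely many cochains, extended by zero. Then $\alpha-d\beta$ is a cocycle in $C^{m+1}$, and $\beta+s(\alpha-d\beta)$ is the required primitive.
\end{proof}

\subsection{Top cohomology}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Since $G\notin\mc F$, the boundary has at least two points. So if $m=0$, then $\tH^0(\partial)\neq0$. Let $m\geq1$, and suppose for contradiction that $\tH^m(\partial)=0$. By \eqref{eq:R}, the hypothesis of Lemma~\ref{lem:primitive} holds.

In Steps 1--3 we fix a non-parabolic point $z\in\partial$ and an open neighbourhood $U\neq\bar R$ of $z$. The letter $V$ stands for a sufficiently small open neighbourhood of $z$, and all the maps are induced by inclusions.

\smallskip
\noindent\textbf{Step 1.} \emph{The map $H^{m+1}_c(V\cap R)\to H^{m+1}_c(U\cap R)$ is zero.}
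\smallskip

Let $V^*$ be the union of the open simplices meeting $V$. Let $U_*$ be the union of the open simplices whose closed stars lie in $U$. Both sets are open in $R$, and their compactly supported cohomology is computed by the cochains supported on their simplices. By Lemmas~\ref{lem:nbhd}(iii) and~\ref{lem:primitive}, for small $V$ we have $V^*\subset U_*$, and each $(m+1)$-cocycle supported in $V^*$ has a primitive supported in $U_*$. It remains to note that $V\cap R\subset V^*$ and $U_*\subset U\cap R$.

\smallskip
\noindent\textbf{Step 2.} \emph{The map $H^m_c(V)\to H^m_c(U)$ is zero.}
\smallskip

Since $\bar R$ is acyclic, this map is the restriction $\tH^{m-1}(\bar R\setminus V)\to\tH^{m-1}(\bar R\setminus U)$. Choose an open set $O\supset\bar R\setminus U$ whose closure misses $z$. The vertices of the simplices meeting $O$ avoid a neighbourhood of $z$. By Lemmas~\ref{lem:hull} and~\ref{lem:nbhd}(ii), their hull spans a contractible complex $K\supset O\cap R$ whose closure misses $z$. Choose an open set $O'\supset K\cup O$ whose closure misses $z$.

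The inclusion $O\cap R\subset O'\cap R$ factors through $K$. So by Lemma~\ref{lem:open} the restriction $\tH^*(O')\to\tH^*(O)$ is zero. If $V$ is disjoint from $O'$, then our map factors through this restriction.

\smallskip
\noindent\textbf{Step 3.} \emph{The map $H^m_c(V\cap\partial)\to H^m_c(U\cap\partial)$ is zero.}
\smallskip

Choose $U'\subset U$ by Step~2, and then $V\subset U'$ by Step~1. Consider the exact sequence
\[ H^m_c(U')\to H^m_c(U'\cap\partial)\to H^{m+1}_c(U'\cap R), \]
which is natural in $U'$. A class in the middle term that comes from $H^m_c(V\cap\partial)$ vanishes in the right-hand term. So it lifts to $H^m_c(U')$, and hence it dies in $H^m_c(U\cap\partial)$.

\smallskip
\noindent\textbf{Step 4.} \emph{Conclusion.}
\smallskip

By Alexandroff's theorem \cite[Chapter VIII]{HW}, the finite number $m=\dim\partial$ is the largest $k$ for which some open $O\subset\partial$ has $H^k_c(O)\neq0$. Fix $O$ with $H^m_c(O)\neq0$. By Step~3, each non-parabolic $z\in O$ has an open neighbourhood $O_z\subset O$ for which $H^m_c(O_z)\to H^m_c(O)$ is zero. Let $O'$ be the union of the $O_z$.

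Since $H^{m+1}_c$ vanishes on all open subsets of $\partial$, the Mayer--Vietoris sequence shows that $H^m_c$ of a finite union of open sets is generated by the images of $H^m_c$ of these sets. By passing to a direct limit, the same holds for arbitrary unions. Hence $H^m_c(O')\to H^m_c(O)$ is zero.

However, the locally compact set $O\setminus O'$ consists of parabolic points. So it is countable, and has dimension at most $0$. Since $m\geq1$, we get $H^m_c(O\setminus O')=0$. Thus $H^m_c(O')\to H^m_c(O)$ is surjective, which is a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Acyclic complexes}

We start with two lemmas needed for Theorem~\ref{thm:sharp}(i). The first is the obstruction used in \cite{BLN,LP}.

\begin{lemma}\label{lem:GR}
Let $L$ be a finite acyclic subcomplex of a contractible $2$-dimensional CW-complex $Z$. Then every homomorphism $\pi_1L\to U(k)$ is trivial.
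\end{lemma}

\begin{proof}
Choose a finite connected subcomplex $Z'\supset L$ for which $\pi_1L\to\pi_1Z'$ is trivial. Since $\dim Z\leq2$, we have $H_2(Z',L)\subset H_2(Z,L)=0$. So $\pi_1Z'$ is obtained from $\pi_1L$ by adding finitely many generators and relators, where the vectors of exponent sums of the new generators in the new relators are linearly independent. By the theorem of Gerstenhaber and Rothaus \cite{GR}, such a system of equations with coefficients in $U(k)$ has a solution in $U(k)$. Hence each homomorphism $\pi_1L\to U(k)$ factors through $\pi_1Z'$.
\end{proof}

Let $(\theta_1,\theta_2,\theta_3)=(\frac\pi4,\frac\pi2,\frac\pi4)$.

\begin{lemma}\label{lem:L}
There is a finite acyclic $2$-dimensional flag complex $L$, with vertices of types $1,2,3$, satisfying the following.
\begin{enumerate}[(i)]
\item Each triangle has one vertex of each type, and each edge lies in at least two triangles.
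\item The link of a vertex of type $i$ has girth at least $2\pi/\theta_i$.
\item There is a nontrivial homomorphism $\pi_1L\to S_5\subset U(5)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=(1\,2\,3)$ and $c=(3\,4\,5)$. Then $a=[b,c]^{-1}$ is a $3$-cycle, where $[b,c]=bcb^{-1}c^{-1}$. So there is a homomorphism $\phi$ from the free group on $x,y$ to $S_5$ with $\phi(x)a\phi(x)^{-1}=b$ and $\phi(y)a\phi(y)^{-1}=c$. By residual finiteness, $\phi$ factors through a finite quotient $\Phi$ in which no nontrivial word of length at most $6$ is killed. Let $D$ be the $2$-complex of the presentation
\[ \langle\, a_g\ (g\in\Phi)\mid a_g[a_{gx},a_{gy}]\ (g\in\Phi)\,\rangle. \]
The matrix of exponent sums is the identity, so $D$ is acyclic. The assignment $a_g\mapsto\phi(g)a\phi(g)^{-1}$ defines a nontrivial homomorphism on $\pi_1D$.

Consider the bipartite graph joining each relator to its three generators. By the choice of $\Phi$, it has no circuits of length at most $6$. In the link of the vertex of $D$, the relator indexed by $g$ contributes the embedded path
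\[ a_g^+,\ a_{gx}^-,\ a_{gy}^+,\ a_{gx}^+,\ a_{gy}^-,\ a_g^-, \]
where the signs mark the two ends of a generator. Each edge of this path joins ends of distinct generators. So a circuit of length at most $3$ in the link would involve two or three relators, and would give a circuit of length $4$ or $6$ in the bipartite graph. Thus the link has girth at least $4$.

Cut each pentagon of $D$ into five squares meeting at its centre. In the resulting square complex all cells are embedded, there are no free edges, and all links have girth at least $4$. Let $L$ be its barycentric subdivision, where the barycentres of $(i-1)$-cells have type $i$.
\end{proof}

\subsection{Torsion-free example}

The plan is to remove from the cone on $L$ its base and a graph, so that what remains is negatively curved.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $L$ be as in Lemma~\ref{lem:L}. Let $CL$ be the cone obtained from $L\times[0,3]$ by collapsing $L\times\{3\}$ to a point $c$, and identify $L$ with $L\times\{0\}$. The types define a map from $L$ to a triangle $\sigma=v_1v_2v_3$, and hence a map $f\colon CL\to C\sigma$. Indices are taken modulo $3$.

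Let $\tau_i$ be the straight arc from $(v_i,1)$ to $(v_{i+1},2)$ in the side $[v_i,v_{i+1}]\times[0,3]$ of $C\sigma$. These three arcs are disjoint. Set
\[ \Theta=f^{-1}(\sigma\cup\tau_1\cup\tau_2\cup\tau_3),\qquad M=CL\setminus\Theta,\qquad G=\pi_1M. \]
Then $\Theta$ is the disjoint union of $L$ and a graph.

\smallskip
\noindent\textbf{Step 1.} \emph{$M$ has a complete locally $\mathrm{CAT}(-1)$ metric.}
\smallskip

Collapse $\sigma$ to a point $o$ and each $\tau_i$ to a point $t_i$. This turns $C\sigma$ into a bipyramid with apices $o,c$ and equator $t_1t_2t_3$. Indeed, the edge $v_i\times[0,3]$ becomes the path $o,t_i,t_{i-1},c$, and the side containing $\tau_i$ becomes the union of the triangles $ot_it_{i+1}$ and $ct_{i-1}t_i$.

We realise this bipyramid as a polyhedron $\Pi\subset\mathbb H^3$ with ideal vertices $o,t_1,t_2,t_3$. It is a variant of the right-angled bipyramid in \cite{PV}. Take the ideal tetrahedron $ot_1t_2t_3$ with dihedral angle $\theta_i$ at $ot_i$, and hence also at the opposite edge. Glue to it the tetrahedron spanned by three mutually orthogonal rays $ct_i$, whose dihedral angles along $t_1t_2t_3$ are $\frac\pi4$. The dihedral angles of $\Pi$ at the edges $ot_i$, $t_it_{i-1}$, $t_{i-1}c$ are
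\[ \theta_i,\qquad \theta_{i+1}+\tfrac\pi4,\qquad \tfrac\pi2. \]
All three lie in $[\theta_i,\pi)$.

Thus $M$ is a union of copies of $\Pi$, one for each triangle of $L$, glued along faces by the identity. It is complete, since the map $M\to\Pi$ is proper and $1$-Lipschitz. Each edge of $M$ is a part of $v\times[0,3]$ for a vertex $v$ of $L$, say of type $i$. Its link is $\Lk(v,L)$ with edges of length at least $\theta_i$, and this is $\mathrm{CAT}(1)$ by Lemma~\ref{lem:L}(ii). The only vertex of $M$ is $c$. Its link is the flag complex $L$ with the all-right metric, which is $\mathrm{CAT}(1)$ as well. So $M$ satisfies the link condition \cite[II.5]{BH}.

\smallskip
\noindent\textbf{Step 2.} \emph{$G$ is relatively hyperbolic, with $m\leq1$.}
\smallskip

Remove from $\Pi$ small open horoballs about the ideal vertices, with disjoint closures. Let $M_0\subset M$ be the preimage of what remains, and let $N$ be its frontier. We can identify $\Pi$ with $C\sigma\setminus(\sigma\cup\bigcup\tau_i)$ so that $M_0$ is the complement in $CL$ of an open regular neighbourhood of $\Theta$.

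Each component $N_j$ of $N$ is a compact piecewise Euclidean $2$-complex whose vertex links are edge links of $M$. So it is locally $\mathrm{CAT}(0)$. By Lemma~\ref{lem:L}(i) it has no free faces, and so $\pi_1N_j$ is infinite \cite[II.5.10]{BH}. It bounds a cusp isometric to the warped product $[0,\infty)\times_{e^{-t}}N_j$. The cusp is locally convex: the warped product extends to slightly negative $t$, and projecting a path from that region to $t=0$ shortens it. Hence the cusp is $\pi_1$-injective \cite[II.4.14]{BH}, and each of its lifts to the proper $\mathrm{CAT}(-1)$ space $\widetilde M$ is a horoball, centred at the common endpoint of its vertical rays.

These horoballs are disjoint, and $G$ acts cocompactly on the complement of their interiors. So $G$ is hyperbolic relative to $\mc P=\{\pi_1N_j\}$ by Gromov's definition, see \cite[Sections 3 and 5]{Hr}. Moreover, $(M_0,N)$ is a finite Eilenberg--MacLane pair for $(G,\mc P)$, and so $G$ is torsion-free. Since $N$ is disconnected, $G\notin\mc F$.

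The $3$-cells of $M_0$ correspond to the triangles of $L$, and the $2$-cells containing $c$ correspond to the edges of $L$. All these cells contain $c$, so they lift compatibly to $\widetilde M$. Thus on the cochains of $(M_0,N)$ with coefficients in $\Z G$ that are supported on these $2$-cells, the coboundary is the map $C^1(L;\Z G)\to C^2(L;\Z G)$ with constant coefficients. This map is surjective, since $L$ is acyclic. Hence $H^k(G,\mc P;\Z G)=0$ for $k\geq3$, and Theorem~\ref{thm:MW} gives $m\leq1$.

\smallskip
\noindent\textbf{Step 3.} \emph{There is no model of dimension at most $2$.}
\smallskip

Suppose that $E$ is such a model. For $w\in W$, let $E(w)$ be the union of the sets $E^g$ over the nontrivial elements $g$ fixing $w$. All finite intersections of these sets are contractible, so $E(w)$ is contractible. Each nontrivial member of $\mc F$ fixes exactly one $w$. So the subcomplexes $E(w)$ are disjoint, and $G$ acts freely outside their union $E'$.

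It follows that $(E\times_GEG,\,E'\times_GEG)$ is an Eilenberg--MacLane pair for $(G,\mc P)$, and so it is homotopy equivalent to $(M_0,N)$. The first space is obtained from the second by attaching copies of $D^k\times EG$ along $S^{k-1}\times EG$, with $k\leq2$. Up to homotopy equivalence, this is the same as attaching $k$-cells. Therefore $M_0$ is homotopy equivalent, relative to $N$, to a $2$-dimensional CW-complex $M'\supset N$.

Attach $M'$ to $\Theta$ along a cellular approximation of the map $N\to\Theta$ given by the retraction of the regular neighbourhood. The result is a $2$-complex containing $L$. It is homotopy equivalent to $M_0\cup_N\Theta\simeq CL$, and so it is contractible. This contradicts Lemmas~\ref{lem:GR} and~\ref{lem:L}(iii).

By Theorem~\ref{thm:main}, it follows that $m\neq0$. Hence $m=1$ and $\cdF(G)=2$.
\end{proof}

\subsection{Hyperbolic examples}

A \emph{colouring} of a simplicial complex by a set $I$ assigns elements of $I$ to the vertices so that adjacent vertices get distinct colours. We allow empty simplices, and write $\col a\subset I$ for the set of colours of a simplex $a$. A flag complex is \emph{$k$-large} if it has no induced cycles of length $\ell$ with $4\leq\ell<k$. This property passes to links. We use two results of Januszkiewicz and \'Swi\k{a}tkowski.

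\begin{theorem}[{\cite[Theorem 14.1 and Proposition 19.1]{JS}}]\label{thm:JS}\
\begin{enumerate}[(i)]
\item For each finite set of spherical simplices there is $k$ such that every $k$-large complex built from these simplices is $\mathrm{CAT}(1)$.
\item For each $k$ and each finite set $I$ with $|I|\geq2$ there is a finite $k$-large complex $\Lambda$ of dimension $|I|-1$, coloured by $I$, in which each simplex of codimension one lies in exactly two top simplices.
\end{enumerate}
\end{theorem}

In (ii), the complex $\Lambda$ is a vertex link in the development of a $k$-systolic $|I|$-simplex of finite groups, with the trivial group on the top face and $\Z/2$ on the faces of codimension one. We combine it with a complex of the kind used in \cite{LP}, by means of the coupled link construction of Kropholler and Vigolo \cite{KV}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Let $\Z/3=\langle t\rangle$ act trivially on $\mathbb{RP}^2$, whose $2$-cell we call $e_0$. Attach a free orbit of $2$-cells $e,te,t^2e$ along the $1$-cell. The result is simply connected, and the cycles $t^i(e+te-e_0)$ form a basis of its second homology. Kill them by a free orbit of $3$-cells. We obtain a contractible complex, in which the sum of the $3$-cells is a mod $2$ cycle relative to the fixed-point set. Replace this complex by an equivariantly homotopy equivalent finite $3$-dimensional simplicial complex, and let $L_0$ be its barycentric subdivision. Then $L_0$ is flag and has an invariant colouring by four colours.

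Let $L$ be the join of $n$ copies of $L_0$, with the action of $Q=(\Z/3)^n$. It is invariantly coloured by a set $I$ of $4n$ colours, and has the following properties.
\begin{enumerate}[(L1)]
\item The link of each simplex is contractible or has dimension at most $3n-1$. Indeed, the first case holds if the simplex misses one of the copies of $L_0$, and the second holds otherwise.
\item There is a nonempty set $\zeta$ of $(4n-1)$-simplices with trivial stabilisers, such that each $(4n-2)$-simplex with trivial stabiliser lies in an even number of them. Indeed, take the join of the relative cycles.
\end{enumerate}

\smallskip
\noindent\textbf{Step 1.} \emph{The group.}
\smallskip

Let $\epsilon=1/|I|$, and regard $[0,\epsilon]^I$ as a polytope in the Klein model of hyperbolic space. Let $\Lambda$ be as in Theorem~\ref{thm:JS}(ii), for a large $k$. Define a complex $B$ with one cube $(a,b)$ for each pair of simplices $a\subset L$, $b\subset\Lambda$ with $\col a\cup\col b=I$. This cube is a copy of the face of $[0,\epsilon]^I$ on which $x_i=0$ for $i\notin\col a$ and $x_i=\epsilon$ for $i\notin\col b$. Its faces are the cubes $(a',b')$ with $a'\subset a$ and $b'\subset b$.

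The vertices of $B$ are the pairs $(a,b)$ with complementary sets of colours, and the link of such a vertex is $\Lk(a,L)*\Lk(b,\Lambda)$. The first factor corresponds to the directions $i\notin\col a$. The reflection in the hyperplane $x_i=0$ shows that each of these directions is orthogonal to all the others. So the link is the spherical join of an all-right flag complex and of a $k$-large complex built from a finite set of shapes depending only on $I$. By Theorem~\ref{thm:JS}(i) and \cite[II.3.15, II.5.18]{BH}, for large $k$ the complex $B$ is locally $\mathrm{CAT}(-1)$.

The group $Q$ acts on $B$ through its action on $L$. Choose a top simplex $b_0$ of $\Lambda$, and replace $B$ by the component of the $Q$-fixed vertex $(\emptyset,b_0)$. Then $G=\pi_1B\rtimes Q$ acts properly and cocompactly on the $\mathrm{CAT}(-1)$ complex $E=\widetilde B$, and the stabiliser of each cube fixes it pointwise. So $G$ is hyperbolic and virtually torsion-free, and $E$ is a cocompact model for $\EF$, where $\mc P=\emptyset$. Finite subgroups of $G$ embed in $Q$, so $h\leq n$.

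\smallskip
\noindent\textbf{Step 2.} \emph{We have $\cdF(G)\geq4n$.}
\smallskip

Consider all the lifts to $E$ of the $4n$-cubes $(a,b)$ of $B$ with $a\in\zeta$. They exist, since we can take $b=b_0$, and they have trivial stabilisers. By (L2) and Theorem~\ref{thm:JS}(ii), each $(4n-1)$-cube with trivial stabiliser lies in an even number of them. So summing the values of a cochain over these cubes defines a nonzero homomorphism $H^{4n}_c(E_{\{1\}})\to\Z/2$. Now apply Proposition~\ref{prop:strata}(i).

\smallskip
\noindent\textbf{Step 3.} \emph{We have $m+1\leq3n$.}
\smallskip

Filter $B$ by the dimension of $b$. Each cube $(a,b)$ has a unique vertex of the form $(a_0,b)$, and the cubes with given $(a_0,b)$ correspond to the simplices of $\Lk(a_0,L)$. Any local system is trivial on the open star of $(a_0,b)$. So for the cellular cochains of $B$ with local coefficients, the quotients of the filtration are sums of augmented cochain complexes of the links $\Lk(a_0,L)$, with constant coefficients and with degrees raised by one. By (L1), these have no cohomology above degree $3n$. Hence $H^j(G;\Z G)\cong H^j(B;\Z[\pi_1B])=0$ for $j>3n$, and Theorem~\ref{thm:MW} gives $m+1\leq3n$.

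\smallskip

Theorem~\ref{thm:main} now yields $4n\leq\cdF(G)\leq m+1+h\leq3n+n$, so all of these inequalities are equalities.
\end{proof}

In the presence of torsion, the exact value of $\cdF(G)$ is given by Proposition~\ref{prop:strata}, but in terms of the boundary we have only an estimate. In the examples above $m$ grows together with the gap, and we do not know if this is necessary.

\begin{question}
Is $\cdF(G)$ bounded by a function of $m$ alone?
\end{question}

\end{document}
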